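\documentclass[12pt,tightenlines,eqsecnum,aps,amsmath,amssymb,nofootinbib]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newcommand{\Hp}{\mathsf{H}}
\newcommand{\Kop}{\mathcal{K}}
\newcommand{\Pop}{\mathcal{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Tor}{\mathbb{T}^3}

\begin{document}

\title{\bf Well-posedness of Palatini $f(R)$ theories with collisionless matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Cauchy problem of Palatini $f(R)$ gravity coupled to a collisionless gas is well posed. The answer is governed by the function $f_R^2-2ff_{RR}+\frac{\kappa^2}{2}f_{RR}\int \xi^2(p\cdot\xi)^{-2}F\,d\Omega$ of a wave covector $\xi$, where $F$ is the distribution function. If it has no growing or undamped zeros, we prove local existence, uniqueness and continuous dependence for the full nonlinear equations, with Sobolev data on the three-torus. No symmetry or smallness is assumed, $f_{RR}$ may have either sign, and vacuum regions are allowed. Under an explicit inequality that excludes luminal and superluminal modes, the condition is also necessary: when it fails, there are arbitrarily close data that satisfy all the constraints and have no solution in the same class. For isotropic data the criterion is an exact lower bound on the velocity dispersion. The absence of higher time derivatives from the Hamiltonian equations therefore does not imply well-posedness.
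\end{abstract}

\maketitle

\section{Introduction}

Palatini $f(R)$ theories modify General Relativity (GR) without adding propagating fields. They have been used to model the cosmic acceleration and the bounce of loop quantum cosmology \cite{SF,Olmo,OlmoSingh}. In their Brans-Dicke representation, which has $\omega=-3/2$, the scalar $\phi=f_R$ is an algebraic function of the trace $T$ of the energy-momentum tensor. Derivatives of $T$ then enter the field equations, and this raised doubts about the initial value problem \cite{LF,SF}.

Olmo and Sanchis-Alepuz \cite{OSA} addressed these doubts with a Hamiltonian analysis. They found that no extra time derivatives of the matter appear in the constraint and evolution equations. They concluded that the Cauchy problem is well formulated and argued, without proof, that it is likely to be well posed too. The strongest published results we know are those of Capozziello and Vignolo \cite{CV1,CV2,CV3}. They give sufficient conditions for a perfect fluid and for a Klein-Gordon field, by reducing the equations in the Einstein frame to known hyperbolic systems. It is also known that $f_{RR}\neq0$ produces a gradient term in linear perturbations of dust \cite{KK}.

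Collisionless matter, the usual description of dark matter and of stellar systems, is not covered by these results. In GR it has a well-posed Cauchy problem for every regular distribution function \cite{CB,And}. In Palatini theories it has been studied in the Newtonian limit \cite{Newt}, but we know of no existence theorem. The difficulty is that the particles feel the gradient of their own local density. The standard energy estimates then lose a derivative, and a change of conformal frame does not restore it.

The same loss occurs in the Vlasov-Benney equation of plasma physics. That equation is ill posed near unstable homogeneous equilibria \cite{BN,HN}, while Han-Kwan and Rousset \cite{HR} proved it well posed under a stability condition of the type introduced by O.~Penrose \cite{Pen}. We take from \cite{HR} the averaging estimate, the straightening of the characteristics, and the inversion of the dispersion operator with a large parameter. The first two were extended to relativistic velocities in \cite{HK}. We follow \cite{EH} in treating all top-order derivatives as one system. The existence proofs of \cite{HR,EH} regularize the force and need stability for all weaker couplings as well. Work of Carrapatoso, Han-Kwan and Rousset on removing this requirement is announced in \cite{EH}.

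In this paper we obtain a necessary and sufficient condition for Palatini $f(R)$ gravity with collisionless matter to be well posed, under the hypotheses of Theorem \ref{thm}. Sufficiency is proved by an iteration that needs no regularization of the force and includes the quasilinear equations for the metric. Necessity is proved at general inhomogeneous data, including marginally stable ones, with perturbations that preserve the gravitational constraints exactly. The expectation of \cite{OSA} is confirmed on one side of this criterion and disproved on the other.

Section \ref{sec:cov} recalls the field equations. In Sec.~\ref{sec:ham} we carry out the $3+1$ decomposition, compute the dispersion function and state the result. Section \ref{sec:est} contains the estimates for the trace constraint. In Sec.~\ref{sec:cauchy} we prove the result, evaluate it for isotropic data and compare it with the literature. Section \ref{sec:sum} summarizes.

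\section{Covariant formulation}\label{sec:cov}

Let $f$ be smooth on an open interval of curvatures on which $\phi\equiv f_R>0$. The independent connection is the Levi-Civita connection of $q_{\mu\nu}=\phi g_{\mu\nu}$, and the field equations are \cite{OSA}
\begin{equation}\label{eq:field}
f_RR_{\mu\nu}(q)-\tfrac12 f g_{\mu\nu}=\kappa^2T_{\mu\nu},\qquad Rf_R-2f=\kappa^2T .
\end{equation}
The matter consists of particles of unit mass, with a distribution function $F\ge0$ that is constant along the geodesic flow of $g$. If $d\Omega$ is the invariant measure on the future mass shell $g^{\mu\nu}p_\mu p_\nu=-1$, then
\begin{equation}
T_{\mu\nu}=\int p_\mu p_\nu F\,d\Omega,\qquad T=-\int F\,d\Omega ,
\end{equation}
and $T_{\mu\nu}$ is conserved with respect to $g$.

We take $q$, $R$ and $F$ as unknowns. Using $R$ instead of $\phi$ allows $f_{RR}$ to vanish. Define
\begin{equation}
\tau_{\mu\nu}=\frac{T_{\mu\nu}}{\phi},\quad J=-\frac{T}{\phi},\quad
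W(R)=\frac{2f-R\phi}{\kappa^2\phi},\quad \Lambda(R)=\frac{R\phi-f}{2\phi^2}.
\end{equation}
Then (\ref{eq:field}) becomes
\begin{equation}\label{eq:EF}
R_{\mu\nu}(q)=S_{\mu\nu}\equiv\kappa^2\tau_{\mu\nu}+\frac{f}{2\phi^2}q_{\mu\nu},\qquad
\Phi\equiv W(R)-J=0 .
\end{equation}
When $\Phi=0$ one has $q^{\mu\nu}S_{\mu\nu}=R/\phi$, so on a solution $R$ equals the Palatini curvature $g^{\mu\nu}R_{\mu\nu}(q)$. The trace reverse of $S_{\mu\nu}$ is then $\kappa^2\tau_{\mu\nu}-\Lambda q_{\mu\nu}$.

Let $\nabla$ be the derivative of $q$. The conservation of $T_{\mu\nu}$ reads $\nabla^\mu\tau_{\mu\nu}=-\frac12J\partial_\nu\phi^{-1}$, and differentiation gives $d\Lambda=-\frac12\kappa^2W\,d\phi^{-1}$. Hence
\begin{equation}\label{eq:div}
\nabla^\mu(\kappa^2\tau_{\mu\nu}-\Lambda q_{\mu\nu})=\tfrac12\kappa^2\,\Phi\,\partial_\nu\phi^{-1}.
\end{equation}
This identity does not use the equation for $q$.

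\section{Hamiltonian formulation}\label{sec:ham}

\subsection{3+1 decomposition}

We work on $\Tor=\mathbb{R}^3/(2\pi\mathbb{Z})^3$. Let $N$, $N^i$, $h_{ij}$ and $K_{ij}$ be the lapse, shift, spatial metric and extrinsic curvature of $q$. In this frame the particles have the variable mass $\phi^{-1/2}$ (see \cite{VM} for kinetic theory with variable mass). Their Hamiltonian is
\begin{equation}
\Hp=-p_0=NE-N^ip_i,\qquad E=\sqrt{\phi^{-1}+h^{ij}p_ip_j}\,.
\end{equation}
With $\varpi=1/(E\sqrt h)$ one has $d\Omega=\phi\varpi\,dp$, so that $\tau_{\mu\nu}=\int p_\mu p_\nu\varpi F\,dp$. In coordinates that are harmonic for $q$, the equations are
\begin{eqnarray}
-\tfrac12q^{\alpha\beta}\partial_\alpha\partial_\beta q_{\mu\nu}+Q_{\mu\nu}(q,\partial q)&=&S_{\mu\nu},\label{eq:wave}\\
\mathcal{T}F\equiv\partial_tF+\partial_p\Hp\cdot\partial_xF-\partial_x\Hp\cdot\partial_pF&=&0,\label{eq:vlasov}\\
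\Phi=W(R)-\int\varpi F\,dp&=&0,\label{eq:trace}
\end{eqnarray}
where $Q$ is quadratic in $\partial q$. As found in \cite{OSA}, no time derivative of $\phi$ appears.

Fix an integer $m\ge16$. By \emph{initial data} we mean $(h,K,R_0,F_0)\in H^{m+1}\times H^m\times H^m\times H^m$, with $F_0\ge0$ of compact support in $p$, that satisfy (\ref{eq:trace}) and
\begin{equation}\label{eq:constr}
\begin{split}
R^{(3)}+K^2-K_{ij}K^{ij}&=2\Lambda(R_0)+\frac{2\kappa^2}{\sqrt h}\int EF_0\,dp,\\
\bar\nabla^jK_{ij}-\bar\nabla_iK&=-\frac{\kappa^2}{\sqrt h}\int p_iF_0\,dp .
\end{split}
\end{equation}
Here $\bar\nabla$ is the derivative of $h$. At $t=0$ we set $N=1$, $N^i=0$ and $\partial_th_{ij}=2K_{ij}$. In harmonic gauge, $\partial_tq_{0\mu}$ is then fixed by the gauge condition.

By a \emph{solution} we mean a solution of (\ref{eq:EF}) and (\ref{eq:vlasov}) on some interval $[0,t_*]$, with compact momentum support, such that
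\begin{equation}\label{eq:class}
q\in C^0H^{m+1}\cap C^1H^m,\quad R\in L^2H^m,\quad \partial_tR\in L^\infty H^{m-2},\quad F\in L^\infty H^{m-1}.
\end{equation}
In each space the first symbol refers to time. As in \cite{HR}, $F$ is allowed one derivative less than $F_0$.

\subsection{The dispersion function}

Freeze the coefficients of (\ref{eq:vlasov}) and (\ref{eq:trace}) at a point $x$ of the initial surface. Perturb $R$ and $F$ by terms proportional to $e^{\lambda t+ik\cdot x}$, keeping $q$ fixed. With $v=\partial_pE$, the Vlasov equation gives $(\lambda+ik\cdot v)\delta F=E_R\,ik\cdot\partial_pF_0\,\delta R$. Therefore $\delta\Phi=D\,\delta R$, where
\begin{equation}\label{eq:D1}
D(x,\lambda,k)=A_0-\int\varpi E_R\,\frac{ik\cdot\partial_pF_0}{\lambda+ik\cdot v}\,dp,\qquad
A=W'(R)-\int\varpi_RF\,dp ,
\end{equation}
and $A_0$ is the initial value of $A$. We take (\ref{eq:D1}) as the definition of $D$ for ${\rm Re}\,\lambda>0$ and $k\in\mathbb{R}^3$.

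We have $E_R=-f_{RR}/(2\phi^2E)$ and $\varpi_R=-\varpi E_R/E$. An integration by parts in $p$ gives
\begin{equation}\label{eq:D2}
D=W'-\frac{f_{RR}}{2\phi^2}\,(\lambda^2+|k|^2)\int\frac{\varpi F_0\,dp}{(\lambda E+ik\cdot p)^2},
\end{equation}
where $|k|^2$ and $k\cdot p$ are taken with $h^{ij}$. Introduce the covector $\xi=(-i\lambda,k)$ and use $\kappa^2W'=1-2ff_{RR}/f_R^2$. In terms of the physical metric,
\begin{equation}\label{eq:Dcov}
\kappa^2f_R^2\,D=f_R^2-2ff_{RR}+\frac{\kappa^2}{2}f_{RR}\int\frac{g^{\mu\nu}\xi_\mu\xi_\nu}{(g^{\mu\nu}p_\mu\xi_\nu)^2}\,F_0\,d\Omega .
\end{equation}

One more form will be needed. The map $p\mapsto w=v(x,p)$ is a diffeomorphism onto its image, because $\partial_p^2E>0$. Put $G_0(x,w)=\varpi E_R\,\partial_pF_0\,|\det\partial p/\partial w|$, extended by zero, and let $\hat G_0$ be its Fourier transform in $w$. Then
\begin{equation}\label{eq:D3}
D=A_0-\int\frac{ik\cdot G_0\,dw}{\lambda+ik\cdot w}=A_0-\int_0^\infty e^{-\lambda s}\,ik\cdot\hat G_0(x,sk)\,ds .
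\end{equation}
Thus $D$ is homogeneous of degree zero in $(\lambda,k)$. It extends continuously to ${\rm Re}\,\lambda\ge0$, $(\lambda,k)\ne0$, by the second expression when $k\neq0$ and by the first near $k=0$. We call a zero of $D$ \emph{growing} if ${\rm Re}\,\lambda>0$ and \emph{real} if ${\rm Re}\,\lambda=0$. A real zero is spacelike or causal according to the character of $\xi$.

The value $D(x,\lambda,0)=A_0$ has a meaning in the analysis of \cite{OSA}. The primary constraint $C_\phi$ found there rescales $\phi$ while fixing the Einstein frame metric $h_{ij}$ and the canonical matter variables. Where $f_{RR}\neq0$, its bracket with the secondary constraint $\Phi$ is therefore a nonzero multiple of $A$. So $A\ne0$ is the condition for this pair to be second class, and it tests $D$ only at $k=0$.

\subsection{Statement of the criterion}

We say that the Cauchy problem is \emph{well posed near} given data if the following holds for every $P$ such that $F_0$ is supported in $|p|\le P$. All sufficiently close initial data supported in $|p|\le P$ have a solution on a common interval. This solution is unique in harmonic gauge, is uniformly bounded in (\ref{eq:class}), and depends continuously on the data in $C^0H^{m-2}$.

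\begin{theorem}\label{thm}
Let $f$ be as in Sec.~\ref{sec:cov}, and let initial data be given.

(a) Suppose that
\begin{equation}\label{eq:P}
D(x,\lambda,k)\neq0\quad\text{for all }x\in\Tor,\ {\rm Re}\,\lambda\ge0,\ (\lambda,k)\neq0 .
\end{equation}
Then the Cauchy problem is well posed near these data. Smooth data have smooth solutions on the same interval.

(b) Suppose that, at some point $x_0$ with $A_0(x_0)\ne0$, $D$ has a growing zero or a real spacelike zero. Then the data are a limit of initial data, with the same $(h,K,R_0)$ and uniformly bounded momentum support, that have no solution on any interval, whether or not the gauge is harmonic.

(c) Suppose that $D$ has no real causal zeros. This is the case if, on the initial surface,
\begin{equation}\label{eq:sub}
f_R^2-2ff_{RR}>\tfrac12\kappa^2\,|T|\,\max(f_{RR},0).
\end{equation}
Then the Cauchy problem is well posed near the data if and only if (\ref{eq:P}) holds.
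\end{theorem}

Part (c) follows from (a) and (b). The absence of real causal zeros gives $A_0\ne0$ and leaves only the zeros treated in (b). For real causal $\xi$, the reversed Cauchy-Schwarz inequality puts the integral in (\ref{eq:Dcov}) in $[-|T|,0]$, so (\ref{eq:sub}) makes $D$ positive there. If $f$ is affine, then $D=\kappa^{-2}$ and all data are allowed, as they should be in GR.

\section{On the evolution of the trace constraint}\label{sec:est}

We now solve the Vlasov equation in given fields $y=(q,R)$ and regard $\Phi$ as a functional of $y$. We will see that it loses no derivatives in $L^2$ in time, and that its leading part has symbol $D$. Write
\begin{gather*}
\En_n(q)=\|q\|_{H^{n+1}}+\|\partial_tq\|_{H^n},\qquad
\|u\|_{n,\gamma}=\|e^{-\gamma t}u\|_{L^2H^n},\qquad \|u\|_\gamma=\|u\|_{0,\gamma},\\
\Nn_n(y)=\|e^{-\gamma t}\En_n(q)\|_{L^2(0,t_*)}+\|R\|_{n,\gamma}.
\end{gather*}
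Let $y_0=(q_0,R_0)$ be the initial value, and let $\mathcal{B}$ be the set of fields on $[0,t_*]$ with
\begin{equation}\label{eq:B}
q(0)=q_0,\quad \|\En_m(q)\|_{L^\infty}\le M,\quad \|R\|_{L^2H^m}\le1,\quad \|R-R_0\|_{L^\infty H^{m-1}}\le\delta .
\end{equation}
Here $t_*\le\delta$, and $\delta$ is small in terms of the data and $M$. Constants $C$ depend on $f$, $P$, $M$ and the data at order $m$, and are locally uniform in the data. They do not depend on $t_*$ or $\gamma$. Any dependence on $\delta$, or on an order of differentiation $n\ge m$, is shown by a subscript.

We use the standard Moser estimates for products, commutators and compositions \cite{Taylor}. Identities are derived for fields that are smooth in $(x,p)$ and extend by mollification.

For $y\in\mathcal{B}$, let $F$ solve (\ref{eq:vlasov}) with initial value $F_0$. Its support stays in $|p|\le P+1$, and all norms of $\Hp$ below are taken on $|p|\le P+3$. The flow preserves $dx\,dp$, so
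\[
\tfrac{d}{dt}\|F\|_{H^{n-1}}\le C_n\big(\|\Hp\|_{C^2}\|F\|_{H^{n-1}}+\|\Hp\|_{H^n}\|F\|_{C^1}\big).
\]
The same estimate applies to $F-F_0$, with the source $-\mathcal{T}F_0\in L^2H^{m-1}$. We obtain
\begin{equation}\label{eq:Fest}
\|F(t)\|_{H^{n-1}}\le C_n\Big(1+\|F_0\|_{H^{n-1}}+\int_0^t\|y\|_{H^n}\Big),\qquad
\|F(t)-F_0\|_{H^{m-1}}\le C\sqrt t .
\end{equation}
Since $m\ge16$, the functions $y$, $F$ and $\partial_tF$ are bounded in $C^9$, uniformly in time.

\subsection{Velocity averages}

For a kernel $G(t,s,x,w)$ supported in a fixed ball in $w$, define
\begin{equation}
(\Kop_Gu)(t,x)=\int_0^t\!\!\int G(t,s,x,w)\cdot(\partial_xu)\big(s,x-(t-s)w\big)\,dw\,ds .
\end{equation}
In spite of the derivative, this operator is bounded \cite{HR}. For $\gamma\ge0$,
\begin{equation}\label{eq:avg}
\|\Kop_Gu\|_\gamma\le C\sup_{s\le t}\big(e^{-\gamma(t-s)}\|G(t,s)\|_{C^6}\big)\,\|u\|_\gamma .
\end{equation}
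To see this, let $\tilde G(t,s,l,\eta)$ be the Fourier transform in $(x,w)$, and write $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$. Then $|\tilde G|\le C\|G\|_{C^6}\langle l\rangle^{-4}\langle\eta\rangle^{-2}$. The $j$th Fourier coefficient of $\Kop_Gu$ is
\[
\sum_k\int_0^t ik\cdot\tilde G\big(t,s,j-k,(t-s)k\big)\,u_k(s)\,ds .
\]
Since $\int_0^\infty|k|\langle sk\rangle^{-2}ds\le\pi/2$ and $\sum_l\langle l\rangle^{-4}<\infty$, Young's inequality in $t$ and in $k$ gives (\ref{eq:avg}).

Consider now a linear system
\begin{equation}\label{eq:lin}
\mathcal{T}Z=\mathsf{M}Z+(B\cdot\partial_x)u+r,\qquad Z(0)=Z_0 ,
\end{equation}
where $Z$, $r$ and $u$ are column vectors and $u$ does not depend on $p$. Assume that the matrix $\mathsf{M}$, the vector field $B$ and a weight $\psi$ are bounded in $C^6$, and that $Z_0$, $B$ and $r$ are supported in $|p|\le P+1$. Let $z(s)=(X(s),p(s))$ be the characteristic through $(x,p)$ at time $t$. Duhamel's formula reads
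\[
Z=U(t,0)Z_0(z(0))+\int_0^tU(t,s)\,\big[(B\cdot\partial_x)u+r\big](s,z(s))\,ds ,
\]
where the propagator of $\mathsf{M}$ satisfies $\|U(t,s)-1\|_{C^6}\le C_{\mathsf{M}}(t-s)$.

In the term containing $u$ we replace $p$ by the mean velocity
\[
w=\frac{x-X(s)}{t-s}=\frac1{t-s}\int_s^t\partial_p\Hp(s',z(s'))\,ds' .
\]
This differs from the initial velocity $v(x,p)$ by $O(\epsilon(t))$ in $C^7$, where
\[
\epsilon(t)=t+\sup_{s\le t}\|y(s)-y_0\|_{C^9}\le C\delta .
\]
As $\partial_pv$ is positive definite, $p\mapsto w$ is a diffeomorphism of the ball $|p|\le P+2$ onto its image. Hence
\begin{equation}\label{eq:mom}
\int\psi Z\,dp=\Kop_Gu+\mathcal{S}Z_0+e,\qquad G=\psi(t,x,p)\,B(s,z(s))\,|\det\partial p/\partial w| ,
\end{equation}
where $\mathcal{S}Z_0=\int\psi\,U(t,0)Z_0(z(0))\,dp$. For $\gamma\geq1$,
\begin{equation}\label{eq:momest}
\|\mathcal{S}Z_0\|_\gamma\le C_{\mathsf{M}}\gamma^{-1/2}\|Z_0\|_{L^2},\qquad
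\|e\|_\gamma\le C_{\mathsf{M}}\gamma^{-1}\big(\|u\|_\gamma+\|r\|_\gamma\big).
\end{equation}
The bounds on the terms with $Z_0$ and $r$ follow from Liouville's theorem and the bounded momentum support. The remaining part of $e$ has the kernel $(U-1)G$, to which we apply (\ref{eq:avg}) and $(t-s)e^{-\gamma(t-s)}\le\gamma^{-1}$.

\subsection{Derivatives of the constraint}

Let $Z$ collect all $\partial_x^\alpha\partial_p^\beta F$ with $|\alpha|+|\beta|=n$. Differentiating (\ref{eq:vlasov}) gives a system of the form (\ref{eq:lin}). The terms with $n$ derivatives of $F$ form $\mathsf{M}Z$, with $\mathsf{M}$ linear in $\partial^2\Hp$. A derivative of $R$ of order $n+1$ occurs only for $\beta=0$, in the term $(B\cdot\partial_x)\partial^\alpha R$ with $B=\Hp_R\,\partial_pF$. So the components of $u$ are $\partial^\alpha R$ for $\beta=0$ and zero otherwise. The Moser estimates bound all other terms by
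\[
\|r\|_{L^2}\le C_n\big(1+\|q\|_{H^{n+1}}+\|R\|_{H^n}+\|F\|_{H^{n-1}}\big).
\]

For $|\alpha|=n$ the chain rule gives $\partial^\alpha\Phi=A\,\partial^\alpha R-\int\varpi\,\partial^\alpha F\,dp+r_2$, with
\[
\|r_2\|_{L^2}\le C_n\big(1+\|q\|_{H^n}+\|R\|_{H^{n-1}}+\|F\|_{H^{n-1}}\big).
\]
Using (\ref{eq:mom}) with $\psi=\varpi$, we arrive at the basic identity
\begin{equation}\label{eq:basic}
\partial^\alpha\Phi=(A-\Kop_G)\,\partial^\alpha R-(\mathcal{S}Z_0)_\alpha-e_\alpha+r_2 .
\end{equation}
The coefficients $A$ and $G$ do not depend on $n$, and
\begin{equation}\label{eq:close}
\|A(t)-A_0\|_{C^0}+\|G(t,s)-G_0\|_{C^6}\le C\epsilon(t).
\end{equation}

Set $\Pop_0=A_0-\Kop_{G_0}$ and
\[
\Theta_n=\gamma^{-1}\Nn_n+\Nn_{n-1}+\gamma^{-1/2}(1+\|F_0\|_{H^n}).
\]
By (\ref{eq:Fest}), $\|F\|_{n-1,\gamma}\le C_n\Theta_n$. Equations (\ref{eq:avg}), (\ref{eq:momest}) and (\ref{eq:close}) then yield
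\begin{equation}\label{eq:tame}
\|\partial^\alpha\Phi-\Pop_0\partial^\alpha R\|_\gamma\le C\delta\|\partial^\alpha R\|_\gamma+C_n\Theta_n,\qquad
\|\Phi\|_{n-1,\gamma}\le C_n\Theta_n .
\end{equation}
The same argument with $\psi=p_\mu p_\nu\varpi$ bounds the source of (\ref{eq:wave}):
\begin{equation}\label{eq:Sest}
\|S\|_{n,\gamma}\le C_n(\Nn_n+\Theta_n).
\end{equation}

We also need differences. Let $y_1$ and $y_2$ satisfy (\ref{eq:B}) for two sets of data, each within $\delta$ of the given one. Let $\Delta$ be the distance between the two sets in $H^1\times L^2\times L^2\times L^2$, and put
\[
d(y_1,y_2)=\|\En_0(q_1-q_2)\|_{L^\infty}+\|R_1-R_2\|_{L^2L^2}.
\]
The function $Z=F_1-F_2$ solves (\ref{eq:lin}) along the characteristics of $y_1$, with $\mathsf{M}=0$, $u=R_1-R_2$ and $B=\Hp_R(y_1)\partial_pF_2$. The remainder obeys $\|r\|_{L^2}\le C(\|u\|_{L^2}+\|q_1-q_2\|_{H^1})$. The kernel for $\psi=\varpi$ is again within $C\delta$ of $G_0$. Taking $\gamma=1/t_*$ gives
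\begin{equation}\label{eq:diff}
\begin{split}
\|\Phi(y_1)-\Phi(y_2)-\Pop_0(R_1-R_2)\|_{L^2L^2}&\le C(\delta+\sqrt{t_*})\,d+C\Delta,\\
\|S(y_1)-S(y_2)\|_{L^2L^2}&\le C(d+\Delta).
\end{split}
\end{equation}

\subsection{Inversion of the leading part}

Condition (\ref{eq:P}) has not been used so far. Assume it now. By homogeneity and compactness, $|D|\ge c>0$. Choose smooth $\bar A(x)$ and $\bar G(x,w)$, with bounded support in $w$, such that $\|\bar A-A_0\|_{H^m}+\|\bar G-G_0\|_{C^7}<\delta$. The same choice works for all nearby data. Put $\Pop=\bar A-\Kop_{\bar G}$. By (\ref{eq:avg}), the estimates (\ref{eq:tame}) and (\ref{eq:diff}) also hold with $\Pop$ in place of $\Pop_0$.

Take the Fourier transform in $x$ and the Laplace transform in $t$, on the line ${\rm Re}\,\lambda=\gamma$. To a symbol $\sigma=\sum_l\sigma_l(\lambda,k)e^{il\cdot x}$ associate the operator ${\rm Op}(\sigma)=\sum_le^{il\cdot x}\sigma_l(\partial_t,-i\partial_x)$ on $e^{\gamma t}L^2(\mathbb{R}\times\Tor)$. Its norm is at most $\sum_l\sup|\sigma_l|$. On functions supported in $t\ge0$ we have $\Pop={\rm Op}(\bar D)$, where $\bar D$ is given by (\ref{eq:D3}) with barred coefficients.

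The last expression in (\ref{eq:D3}) shows that $|\bar D|\ge c/2$ for small $\delta$. It also gives $|\partial_x^\alpha\bar D|\le C$ for $|\alpha|\le5$, and $|\partial_x^\alpha\partial_k\bar D|\le C/\gamma$ for $|\alpha|\le4$. Therefore both $\sigma=\bar D$ and $\sigma=1/\bar D$ satisfy
\[
|\sigma_l|\le C\langle l\rangle^{-5},\qquad|\partial_k\sigma_l|\le C\gamma^{-1}\langle l\rangle^{-4}.
\]
For two such symbols, ${\rm Op}(\sigma){\rm Op}(\tilde\sigma)-{\rm Op}(\sigma\tilde\sigma)$ has the symbol
\[
\sum_{l,l'}\big[\sigma_l(\lambda,k+l')-\sigma_l(\lambda,k)\big]\,\tilde\sigma_{l'}(\lambda,k)\,e^{i(l+l')\cdot x},
\]
and its norm is at most $C/\gamma$. A Neumann series thus inverts ${\rm Op}(\bar D)$ on both sides for $\gamma\ge\gamma_0$, with $\gamma_0$ independent of $\delta$.

Both symbols are bounded and holomorphic in ${\rm Re}\,\lambda>0$. By the Paley-Wiener theorem all these operators are retarded, so the inverse restricts to $[0,t_*]$. Finally, $[\partial_i,\Pop]=\partial_i\bar A-\Kop_{\partial_i\bar G}$ and all its iterates are bounded by (\ref{eq:avg}). By induction on $n=|\alpha|$,
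\begin{equation}\label{eq:inv}
\|\Pop^{-1}u\|_\gamma\le C\|u\|_\gamma,\qquad
\|[\partial^\alpha,\Pop^{-1}]u\|_\gamma\le C_{n,\delta}\|u\|_{n-1,\gamma}\qquad(\gamma\ge\gamma_0).
\end{equation}

\section{On the Cauchy problem}\label{sec:cauchy}

\subsection{Stable case}

We prove part (a). Given $y\in\mathcal{B}$, define $y'=(q',R')$ by
\begin{equation}\label{eq:map}
-\tfrac12q^{\alpha\beta}\partial_\alpha\partial_\beta q'=S(y)-Q(q,\partial q),\qquad R'=R-\Pop^{-1}\Phi(y),
\end{equation}
where $q'$ has the prescribed Cauchy data. The fixed points of this map are the solutions of (\ref{eq:wave})--(\ref{eq:trace}) in $\mathcal{B}$. We choose first $M$, then $\delta$, and then $t_*\le\min(\delta,1/\gamma_0)$.

\emph{The map preserves $\mathcal{B}$.} The energy estimate for linear wave equations \cite{Ring} gives
\begin{equation}\label{eq:energy}
\En_n(q')(t)\le c_n\En_n(q')(0)+C_n\int_0^t\big(1+\En_n(q')+\En_n(q)+\|S\|_{H^n}\big),
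\end{equation}
with $c_n$ independent of $M$. It holds first for $n=m$, and then for $n>m$ once $\En_m(q')$ is bounded. By (\ref{eq:Sest}) with $\gamma=1/t_*$, we have $\|S\|_{L^2H^m}\le C$. So $\En_m(q')\le M/2$ if $M$ is large in terms of the data and $t_*$ is small.

For $R'$ we write $\partial^\alpha R'=\Pop^{-1}(\Pop\partial^\alpha R-\partial^\alpha\Phi)-[\partial^\alpha,\Pop^{-1}]\Phi$. Then (\ref{eq:tame}) and (\ref{eq:inv}) give
\begin{equation}\label{eq:Rn}
\|R'\|_{n,\gamma}\le C\delta\,\|R\|_{n,\gamma}+C_{n,\delta}\Theta_n ,
\end{equation}
where the first constant does not depend on $n$. For $n=m$ and $\gamma=1/t_*$ we have $\Theta_m\le C\sqrt{t_*}$. Hence $\|R'\|_{L^2H^m}\le C\delta+C_\delta\sqrt{t_*}\le1/2$.

For the last bound in (\ref{eq:B}), rewrite (\ref{eq:map}) as
\[
\bar A\,(R'-R_0)=\Kop_{\bar G}(R'-R)+\big[\bar A\,(R-R_0)-\Phi(y)\big].
\]
The first term is at most $C_\delta\sqrt{t_*}$ in $L^\infty H^{m-1}$, by the Cauchy-Schwarz inequality in time. At fixed time, $\Phi$ is a smooth function of $(q,R,F)\in H^{m-1}$. It vanishes on the data, where its $R$ derivative is $A_0$. By Taylor's formula and (\ref{eq:Fest}), the bracket is at most $C(\delta^2+\sqrt{t_*})$. Since $|A_0|\ge c$, we get $\|R'-R_0\|_{L^\infty H^{m-1}}\le C\delta^2+C_\delta\sqrt{t_*}\le\delta/2$.

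\emph{Existence.} From (\ref{eq:diff}), (\ref{eq:inv}) and the lowest-order energy estimate for $q_1'-q_2'$,
\begin{equation}\label{eq:contr}
d(y_1',y_2')\le C(\delta+\sqrt{t_*})\,d(y_1,y_2)+C\Delta\le\tfrac12d(y_1,y_2)+C\Delta .
\end{equation}
The set $\mathcal{B}$ is complete for $d$, by weak lower semicontinuity of the norms. Taking $\Delta=0$, we obtain a unique fixed point.

At the fixed point $q$ solves a linear wave equation with source in $L^1H^m$, so it has the regularity (\ref{eq:class}). The derivative $\partial_R\Phi$ stays close to $A_0$, so the equation $\Phi=0$ determines $R$ as a smooth implicit function of $q$ and $F$. It follows that $R(0)=R_0$ and, since $\partial_tF\in L^\infty H^{m-2}$, that $\partial_tR\in L^\infty H^{m-2}$. Each further time derivative is obtained from the equations at the cost of one space derivative. In particular the fields are $C^3$.

The gauge condition now propagates as in GR \cite{Ring}. By (\ref{eq:div}) and the Bianchi identity, $q^{\alpha\beta}\Gamma^\mu_{\alpha\beta}$ obeys a homogeneous linear wave system. It vanishes initially by the choice of $\partial_tq_{0\mu}$, and its time derivative vanishes by (\ref{eq:constr}). Hence it is zero, and (\ref{eq:EF}) holds.

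\emph{Uniqueness and continuity.} Any solution in the class (\ref{eq:class}) has $R\in C^0H^{m-1}$, by interpolation. Suppose that a harmonic solution agrees with ours up to a time $t_1\in[0,t_*)$. Our solution satisfies the bounds (\ref{eq:B}) with a margin of one half, so the other one satisfies them slightly beyond $t_1$. Estimate (\ref{eq:contr}) holds on that shorter interval too, and the two solutions agree there. This proves uniqueness.

For different data, (\ref{eq:contr}) gives $d(y_1,y_2)\le C\Delta$. Interpolation with the uniform bounds makes $y_1-y_2$ small in $L^2H^1$. The Vlasov equation then makes $F_1-F_2$ small in $C^0L^2$, and $\Phi=0$ does the same for $R_1-R_2$. A second interpolation gives continuity in $C^0H^{m-2}$.

\emph{Smooth data.} Start the iteration from the time-independent field $y_0$. We may assume $C\delta\le1/4$ in (\ref{eq:Rn}). For $n>m$, equations (\ref{eq:Sest}), (\ref{eq:energy}) and (\ref{eq:Rn}) give
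\[
\Nn_n(y')\le\big(\tfrac14+C_{n,\delta}\gamma^{-1}\big)\Nn_n(y)+C'\big(1+\Nn_{n-1}(y)\big)
\]
for large $\gamma$, where $C'$ depends on $n$, $\delta$ and the data. Choose $\gamma$, depending on $n$, so that the first factor is at most $1/2$. Norms with different $\gamma$ are equivalent. By induction on $n$, the iterates are bounded in every $\Nn_n$ on the fixed interval $[0,t_*]$. The solution is therefore smooth in space and, by the equations, in time. This completes the proof of (a).

\subsection{Unstable case}

We prove part (b) for a growing zero $(\lambda_0,k)$ at $x_0$. We first show that the existence of a solution forces a condition on the high frequencies of $F_0$, and then construct data that violate it.

Since $A_0(x_0)\ne0$, we have $k\neq0$, and $D(x_0,\cdot,k)$ does not vanish identically. By Rouch\'e's theorem the zero persists under small changes of $k$. By homogeneity we may thus take $k\in\mathbb{Z}^3$ with $k_1\ne0$. Let $\ell$ be the multiplicity of $\lambda_0$. Fix a small circle around $\lambda_0$ in ${\rm Re}\,\lambda>0$, with no other zero on or inside it. Let $\chi\ge0$ be a cutoff with $\chi(x_0)=1$ and with small support. Then $D\ne0$ on the circle for $x\in{\rm supp}\,\chi$ and for all data close to the given ones. For such data define
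\begin{equation}\label{eq:Psi}
\Psi(x,p)=\chi(x)\,\varpi\oint\frac{(\lambda-\lambda_0)^{\ell-1}\,d\lambda}{D(x,\lambda,k)\,(\lambda+ik\cdot v)} .
\end{equation}

\emph{A necessary condition.} We claim that, if a solution exists, then
\begin{equation}\label{eq:nec}
\iint e^{-i\nu k\cdot x}\,\Psi\,\partial_1^mF_0\,dx\,dp=O(\nu^{-1/2})\qquad\text{as }\nu\to\infty,\ \nu\in\mathbb{N}.
\end{equation}
On a short interval the solution lies in a set $\mathcal{B}$, and (\ref{eq:class}) gives $\epsilon(t)\le Ct$. Put $u=\partial_1^mR$. Identity (\ref{eq:basic}) with $\Phi=0$ and $\partial^\alpha=\partial_1^m$ reads
\begin{equation}\label{eq:frozen}
\Pop_0u=(\mathcal{S}Z_0)_\alpha+r_1-r_2,\qquad r_1=e_\alpha-(A-A_0)u+\Kop_{G-G_0}u .
\end{equation}
Here $\|r_1\|_\gamma\le C/\gamma$ for all $\gamma\ge1$. This follows from (\ref{eq:momest}), from (\ref{eq:close}), and from the unweighted form of (\ref{eq:avg}) applied to the kernel $e^{-\gamma t}(G-G_0)$.

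Moreover $r_2\in L^2H^1$. Indeed, the only terms of $\partial_xr_2$ with $m$ derivatives of $F$ have the form $\int\partial_x\varpi\,\partial_x^mF\,dp$, and these are in $L^2L^2$ by (\ref{eq:mom}). The other terms contain at most $m-1$ derivatives of $F$, $m$ of $R$ and $m+1$ of $q$, with $m+1$ derivatives in total.

For $\lambda$ on the circle and $\varphi\in C^2(\Tor)$, we pair (\ref{eq:frozen}) with a decaying wave:
\[
\langle\varphi,u\rangle_\nu=\sqrt\nu\int_0^{t_*}\!\!\int e^{-\nu(\lambda t+ik\cdot x)}\varphi(x)\,u(t,x)\,dx\,dt .
\]
The term $r_1$ contributes $O(\nu^{-1})$, as one sees by taking $\gamma=\nu\,{\rm Re}\,\lambda/2$. So does $r_2$, after an integration by parts in $x$.

In the term with $\Kop_{G_0}$, extend $u$ by zero and the time integral to infinity. The error is exponentially small by (\ref{eq:avg}). Exchanging the integrals gives $\sum_i\langle Y^i,\partial_iu\rangle_\nu$, where
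\[
Y(x)=\int_0^\infty\!\!\!\int e^{-\nu s(\lambda+ik\cdot w)}(\varphi G_0)(x+sw,w)\,dw\,ds
=\frac{\varphi}{\nu}\int\frac{G_0\,dw}{\lambda+ik\cdot w}+O(\nu^{-2})
\]
in $C^1$. Integrating by parts in $x$ and using (\ref{eq:D3}), we find $\langle\varphi,\Pop_0u\rangle_\nu=\langle\varphi D,u\rangle_\nu+O(\nu^{-1})$.

In the term with $\mathcal{S}$, use the initial point $(x,p)$ of each characteristic as the integration variable. Its position at time $t$ is $x+tv+O(t^2)$. Replacing this by $x+tv$ in the phase, and evaluating the other factors at $t=0$, changes the integrand by $O(t+\nu t^2)e^{-\nu t{\rm Re}\lambda}|Z_0|$. The total error is $O(\nu^{-3/2})$. Altogether,
\[
\langle\varphi D,u\rangle_\nu=\nu^{-1/2}\iint e^{-i\nu k\cdot x}\,\frac{\varphi\,\varpi\,\partial_1^mF_0}{\lambda+ik\cdot v}\,dx\,dp+O(\nu^{-1}),
\]
uniformly for $\lambda$ on the circle and $\varphi$ bounded in $C^2$. Now take $\varphi=\chi\,(\lambda-\lambda_0)^{\ell-1}/D$ and integrate around the circle. The left side is an entire function of $\lambda$ and drops out. This proves (\ref{eq:nec}).

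\emph{Perturbations that preserve the constraints.} The constraints (\ref{eq:trace}) and (\ref{eq:constr}) involve $F_0$ only through its integrals against the five functions $E$, $p_i$ and $E^{-1}$. Call $b$ \emph{neutral} if these five integrals of $b$ vanish. Adding to $F_0$ a function that is neutral at every $x$ leaves all the constraints satisfied, with the same $(h,K,R_0)$.

At $x_0$ we have $f_{RR}\ne0$ and $F_0(x_0,\cdot)\not\equiv0$, since otherwise $D$ would equal $A_0$ there. Fix an open ball $O$ in momentum space on whose closure $F_0(x_0,\cdot)>0$. The five functions, together with $(\lambda_0E+ik\cdot p)^{-1}$, are linearly independent over $\mathbb{C}$ on $O$. Indeed, a linear relation would extend to all $p$ by analyticity. Growth at infinity removes $E$ and $p_i$ from it, and the two remaining functions are not proportional.

Choose $b_1,\dots,b_5\in C_c^\infty(O)$ dual to the five functions at $x_0$. Any $b_0\in C_c^\infty(\mathbb{R}^3)$ that is neutral at $x_0$ extends to an everywhere neutral function
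\begin{equation}\label{eq:ext}
b(x,p)=\chi_1(x)\Big[b_0(p)-\sum_{a=1}^5c_a(x)b_a(p)\Big]\in H^m,\qquad b(x_0,\cdot)=b_0 .
\end{equation}
Here $\chi_1\geq 0$ is a cutoff near $x_0$, and the $c_a$ solve a linear system that is invertible on its support. We take this support so small that $F_0>0$ on ${\rm supp}\,\chi_1\times\bar O$.

\emph{Data without a solution.} For the given data, $\Psi(x_0,p)$ is a nonzero multiple of $(\lambda_0E+ik\cdot p)^{-1}$. By linear independence there is a real neutral $b_0\in C_c^\infty(O)$ with $\int\Psi(x_0,p)b_0\,dp\ne0$. Extend it by (\ref{eq:ext}), and shrink the support of $\chi$ so that $\iint\Psi b\,dx\,dp\neq0$. For positive integers $\nu_j\ge2\nu_{j-1}$ put
\[
\tilde F_0=F_0+\eta\,\theta(x)\,b(x,p),\qquad \theta=\sum_{j\ge1}j^{-2}(\nu_jk_1)^{-m}\cos(\nu_jk\cdot x).
\]
The function $\theta$ is bounded in $C^m$ independently of the sequence $(\nu_j)$. For small $\eta>0$, $\tilde F_0$ is nonnegative, satisfies the constraints, and is within $C\eta$ of $F_0$ in $H^m$.

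Let $\tilde\Psi$ be (\ref{eq:Psi}) for the new data, and put $\beta(x)=\int\tilde\Psi b\,dp$. Uniformly in the sequence, $\tilde\Psi$ and $\beta$ are bounded in $C^1$, and $|\int\beta\,dx|$ is bounded below by a positive constant. The left side of (\ref{eq:nec}) for the new data is the Fourier coefficient at $\nu k$ of
\[
\eta\,\beta\,\partial_1^m\theta+\int\tilde\Psi\,\big[\partial_1^mF_0+\eta\,\partial_1^m(\theta b)-\eta\,b\,\partial_1^m\theta\big]\,dp .
\]
As the sequence varies, $\tilde\Psi$ and $\theta$ range over precompact subsets of $C^0$ and $C^{m-1}$. The second term therefore ranges over a precompact subset of $L^2(\Tor)$, and its Fourier coefficients tend to zero uniformly. We can thus choose the $\nu_j$ so large that its coefficient at $\nu_jk$ is at most $j^{-3}$.

The coefficient of the first term at $\nu_jk$ has modulus $\frac12\eta j^{-2}|\int\beta\,dx|+O(\nu_j^{-1})$, because all other frequencies in $\theta$ are at distance at least $\nu_j/2$. Since $\nu_j\ge2^{j-1}$, condition (\ref{eq:nec}) fails. The new data have no solution, and $\eta$ is arbitrarily small.

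\subsection{Marginal case}

It remains to treat a real spacelike zero, $\lambda_0=i\vartheta$ with $|\vartheta|<|k|$. We show that an arbitrarily small neutral perturbation turns it into a growing zero, so that the previous argument applies. The mechanism is the familiar instability caused by a faint resonant beam.

Choose $O$ and the $b_a$ as before. By (\ref{eq:D2}), adding $b$ to $F_0(x_0,\cdot)$ changes $D$ by a linear functional $L_\lambda(b)$. At $\lambda=\lambda_0$ this functional is a nonzero real multiple of the distribution $\varpi\,(\Sigma-i0)^{-2}$, where $\Sigma(p)=\vartheta E+k\cdot p$. Since $|\vartheta|<|k|$, the set $\Sigma=0$ is a nonempty surface on which $d\Sigma\ne0$.

Let $\mathcal{Q}$ be the convex cone of neutral $b\in C_c^\infty(\mathbb{R}^3)$ that are nonnegative outside $O$. We claim that $L_{\lambda_0}(\mathcal{Q})=\mathbb{C}$. Otherwise ${\rm Re}(\bar cL_{\lambda_0})\ge0$ on $\mathcal{Q}$ for some complex $c\ne0$. Every test function $b\ge0$ is brought into $\mathcal{Q}$ by subtracting the $b_a$, multiplied by the five integrals of $b$. So ${\rm Re}(\bar cL_{\lambda_0})$ differs by a smooth function from a positive distribution, and must be a measure. But it is $\varpi$ times a nontrivial real combination of ${\rm Pf}\,\Sigma^{-2}$ and $\delta'(\Sigma)$. Such a combination is homogeneous of degree $-2$ in $\Sigma$ and is not a measure. This proves the claim.

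Pick $b^{(1)},\dots,b^{(4)}\in\mathcal{Q}$ with $L_{\lambda_0}(b^{(j)})=i^j$, and let $\lambda=\lambda_0+\eta$ with $\eta>0$. As $\eta\to0$ we have $L_\lambda(b^{(j)})\to i^j$ and $D(x_0,\lambda,k)\to0$. Hence there are $s_j\ge0$, tending to zero with $\eta$, such that
\[
D(x_0,\lambda,k)+\sum_js_jL_\lambda(b^{(j)})=0 .
\]
Extend the $b^{(j)}$ by (\ref{eq:ext}) and add $\sum_js_jb^{(j)}$ to $F_0$. For small $\eta$ the result is nonnegative, satisfies the constraints, has $A_0(x_0)\ne0$, and has a growing zero. Its momentum support lies in a fixed ball. This completes the proof of Theorem \ref{thm}.

\subsection{Isotropic data and comparison with earlier results}

Where $F_0(x,\cdot)$ vanishes, the trace equation gives $2f=Rf_R$, and (\ref{eq:P}) reduces to $f_R\ne Rf_{RR}$. This says that the vacuum curvature is a simple root of the trace equation. Vacuum regions therefore need no special treatment.

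The criterion can also be evaluated exactly at any point where the gas is isotropic. Let $F_0$ depend there only on the magnitude $\varrho$ of the spatial momentum, measured with $g$. Suppose that it is positive for $\varrho<\varrho_{\max}$ and zero beyond. The angular integration in (\ref{eq:Dcov}) gives
\[
\kappa^2f_R^2D=f_R^2-2ff_{RR}+\frac{\kappa^2}2f_{RR}\,I(\zeta),\qquad
I(\zeta)=\int\frac{F_0\,d\Omega}{\zeta-\varrho^2},\qquad\zeta=\frac{-\lambda^2}{\lambda^2+|k|^2}.
\]
The variable $\zeta$ covers the Riemann sphere. The imaginary part of $I$ is nonzero if $\zeta$ is not real, and also on both sides of the cut $0<\zeta<\varrho_{\max}^2$. On the rest of the extended real axis, $I$ runs over the interval $[-I_-,I_+]$, where
\[
I_-=\int\frac{F_0\,d\Omega}{\varrho^2},\qquad I_+=\int\frac{F_0\,d\Omega}{\varrho_{\max}^2-\varrho^2}.
\]
Under (\ref{eq:sub}), condition (\ref{eq:P}) at this point is therefore equivalent to
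\begin{equation}\label{eq:iso}
-\frac1{I_+}<\frac{\kappa^2f_{RR}}{2(f_R^2-2ff_{RR})}<\frac1{I_-}.
\end{equation}
For $f=R+aR^2$ one has $f_R^2-2ff_{RR}=1$, and (\ref{eq:iso}) becomes $-1/I_+<a\kappa^2<1/I_-$. In this model (\ref{eq:sub}) is automatic if $a\le0$, and reads $a\kappa^2|T|<1$ if $a>0$.

Both sides of the criterion occur. Take any $f$ and any constant $R_0$ with $f_{RR}\ne0$, with $\kappa^2|T|=2f-Rf_R>0$, and satisfying (\ref{eq:sub}). Take a flat $h$ and a homogeneous isotropic $F_0$ with this trace. The momentum constraint holds for constant $K_{ij}$, and $K_{ij}$ can be chosen to solve the Hamiltonian constraint, since $K^2-K_{ij}K^{ij}$ takes every real value. Now dilate the measure $F_0\,d\Omega$ in momentum, keeping its total mass $|T|$ fixed. Both $I_\pm$ are proportional to $|T|/\varrho_{\max}^2$. The Cauchy problem is thus well posed near these data exactly when $\varrho_{\max}$ exceeds a positive threshold.

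This can be compared with the fluid results. Inserting dust of density $\rho$ in (\ref{eq:Dcov}), the quadratic model gives a squared phase velocity $a\kappa^2\rho/(a\kappa^2\rho-1)$. This is the Einstein frame sound speed of \cite{CV3}, where it was concluded that dust is well posed for $a<0$. By (\ref{eq:iso}), that conclusion does not extend to a cold collisionless gas, whose perturbations include beams moving at the speed of sound. Conversely, for $a>0$ and low density the dust sound speed is imaginary, yet a sufficiently warm gas is well posed.

The theorem also bears on the general arguments of \cite{LF,SF} and \cite{OSA}. Part (a) shows that a nonconstant trace does not prevent a well-posed evolution, even when the matter does not reduce to a standard hyperbolic system. On the other hand, the data of part (b) satisfy every constraint, their equations contain no extra time derivatives, and $m$ can be as large as we like. The Hamiltonian structure found in \cite{OSA} and a high degree of spatial differentiability are therefore not enough for well-posedness.

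\section{Summary and Conclusions}\label{sec:sum}

We have shown that the Cauchy problem of Palatini $f(R)$ gravity with collisionless matter is controlled by the function (\ref{eq:Dcov}). Its value at zero spatial wave vector is the quantity that makes the two scalar constraints of the Hamiltonian theory second class. Well-posedness follows if it has no growing or real zeros at any wave vector. If a growing or subluminal zero is present, arbitrarily close solutions of the constraints cannot be evolved in the same Sobolev class. Under (\ref{eq:sub}) these two cases exhaust all data. For an isotropic gas they are separated by (\ref{eq:iso}), which requires a minimum velocity dispersion for either sign of $f_{RR}$.

The proofs are given on the three-torus and for compact momentum support, and the value $m\ge16$ has not been optimized. The non-existence statement refers to the class (\ref{eq:class}) and does not exclude rougher solutions. We have not treated data whose only zeros are luminal or superluminal, or the degenerate case $A_0=0$. Neither can occur when (\ref{eq:sub}) holds.

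\end{document}
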